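\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\newcommand\RR{{\mathbb R}}
\newcommand\conv{\operatorname{conv}}
\newcommand\Prob{\operatorname{Prob}}
\newcommand\hD{\widehat{\Delta}}

\begin{document}

\title{A Lower Bound Theorem for Tight Spans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Lower bounds are proved for all face numbers of the tight span of a generic metric on $n$ points.  They fix the base
  of the exponential growth of the least number of $\lfloor\alpha n\rfloor$-faces to within nine percent, for every
  $\alpha<1/3$.  The least number of vertices is $\gamma^{n+o(n)}$ with $1.74<\gamma<1.82$.  For up to eight points the
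  $f$-vectors are classified.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
Let $d$ be a metric on $[n]=\{1,\dots,n\}$, where $n\ge3$.  Its \emph{tight span} $T_d$, which goes back to
Isbell~\cite{Isbell} and Dress~\cite{Dress}, consists of the bounded faces of
\[ P_d \ = \ \{x\in\RR^n \mid x_i+x_j\ge d(i,j)\text{ for } 1\le i\le j\le n\} \quad . \]
Used as a height function, $d$ induces a subdivision $\Delta^d$ of the \emph{second hypersimplex}
\[ \Delta_{n,2} \ = \ \conv\{e_i+e_j \mid 1\le i<j\le n\} \]
by upper faces.  We call $d$ \emph{generic} if $\Delta^d$ is a triangulation and all triangle inequalities for three
distinct points are strict.  The second condition is only a normalization: without it $T_d$ may lose up to $n$ vertices
and $n$ edges, and the other face numbers do not change~\cite[Section~4]{HJ}.

Generic metrics were classified by Sturmfels and Yu~\cite{SY} for $n=6$, and by Casabella, Joswig, and
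Kastner~\cite{CJK} for $n=7$.  For arbitrary $n$, Develin~\cite{Develin} showed that $\dim T_d$ ranges from
$\lceil n/3\rceil$ to $\lfloor n/2\rfloor$.  Herrmann and Joswig~\cite{HJ} found the maximum of each face number, and a
metric $d_{\max}^n$ with $2^{n-1}$ vertices which attains all these maxima.  In the other direction they bounded the
number of top-dimensional faces of a tight span of dimension $\lceil n/3\rceil$, with an extremal metric $d_{\min}^n$.
They left open the lower bounds for the other face numbers, and the classification of the $f$-vectors.

The obvious lower bound comes from volumes.  By De Loera, Sturmfels, and Thomas~\cite{DST} the normalized volume of
$\Delta_{n,2}$ is $2^{n-1}-n$, and that of a simplex spanned by its vertices is at most $2^{n/3-1}$.  This forces about
$2^{2n/3}=(1.587\ldots)^n$ vertices.  The metric $d_{\min}^n$ turns out to have at least about $7^{n/3}=(1.912\ldots)^n$
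vertices.  We will see that both are exponentially far from the minimum.

Let $m_k(n)$ be the least number of $k$-faces of the tight span of a generic metric on $n$ points.  Define $X(s)$ for
$s\ge0$, and $\Lambda(\alpha)$ for $0\le\alpha<1/3$, by
\[
\int_0^{X(s)}\frac{dx}{(1+x^2)^{1/3}} \ = \ 3s \qquad\text{and}\qquad
\Lambda(\alpha) \ = \ \inf_{0<s<1}\ \frac{X(s)^{1/3}}{s}\left(\frac{s^2}{1-s^2}\right)^{\alpha} \quad .
\]
The numbers $\ell_j(n)$ below are given by a simple Markov chain; see Definition~\ref{def:urn}.

\begin{thm*}
  For all $n\ge3$ and all $k$ we have
  \[ m_k(n) \ \ge \ \sum_{j\ge k}\binom{j}{k}\ell_j(n) \quad , \]
  with equality for $n\le7$.  For fixed $0\le\alpha<1/3$ and large $n$ we have
  \[ \bigl(\Lambda(\alpha)-o(1)\bigr)^n \ \le \ m_{\lfloor\alpha n\rfloor}(n) \ \le \ \bigl(1.09\,\Lambda(\alpha)\bigr)^n \quad . \]
  Moreover, the limit $\gamma=\lim m_0(n)^{1/n}$ exists, and $1.74<\gamma<1.82$.
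\end{thm*}

The lower bounds do not use regularity.  In particular, every triangulation of $\Delta_{n,2}$ without new vertices has
more than $1.74^n/3-n$ facets.  The range of $\alpha$ is the natural one, as $m_k(n)=0$ for $k>\lceil n/3\rceil$.  For
$\alpha\to1/3$ the base $\Lambda(\alpha)$ tends to $3^{1/3}$, in agreement with the bound of Herrmann and Joswig on the
top face number.  We also list all $f$-vectors for $n\le8$.  The list shows that $d_{\max}^n$ has no counterpart for
lower bounds: no generic metric on eight points minimizes all face numbers at once.  We do not obtain the exact value
of~$\gamma$, nor a classification for general~$n$.

Section~\ref{sec:matchings} expresses the $h$-vector of $T_d$ through the optimal fractional matchings of the subsets of
$[n]$.  The subsets that count are those whose optimal matching has no odd cycle.  The key observation is that deleting
a point creates or destroys exactly one odd cycle, and destroys one if the point lies on it.  In
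Section~\ref{sec:urn} we delete the points in random order and compare the number of cycles with an urn model, which can
be solved by a differential equation.  This gives the lower bounds.  Section~\ref{sec:small} constructs metrics with few
faces, and Section~\ref{sec:class} contains the classification.

\section{Tight Spans and Fractional Matchings}\label{sec:matchings}
\noindent
Throughout this section and the next, $\Delta$ is any triangulation of $\Delta_{n,2}$ without new vertices.  Adding the
$n$ \emph{corners} $\conv\{e_i+e_j\mid j\in[n]\}$, for $i\in[n]$, extends $\Delta$ to a triangulation $\hD$ of the
simplex $\conv\{2e_1,\dots,2e_n\}$.  As in~\cite{DST} we view cells as graphs, given by their edge sets.  The point
$a_{ij}=e_i+e_j$ is the edge $ij$, and $a_{ii}=2e_i$ is a loop, which counts as an odd cycle.  The vectors in a cell are
linearly independent.  Hence each connected component of a cell either is a tree or contains exactly one cycle, which is
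odd.

For non-empty $S\subseteq[n]$ the cells with all nodes in $S$ form a triangulation $\hD_S$ of a simplex of dimension
$|S|-1$.  Its interior cells are those which \emph{span} $S$, that is, which cover each node of~$S$.  We let
\[ H_S(t) \ = \ \sum_{\Gamma\in\hD_S\text{ spanning }S}(t-1)^{|S|-|\Gamma|} \]
and $H_\emptyset(t)=1$.  We write $f_k$ for the number of cells with $n-k$ edges which span $[n]$, and we define $h_j$ by
$H_{[n]}(t)=\sum_j h_jt^j$.  Then
\begin{equation}\label{eq:fh}
  f_k \ = \ \sum_{j\ge k}\binom{j}{k}h_j \quad .
\end{equation}

If $\Delta=\Delta^d$ for a generic metric $d$, then $f_k=f_k(T_d)$.  Indeed, if $x\in P_d$ has $x_i=0$, then
$x_j+x_k\ge d(i,j)+d(i,k)>d(j,k)$ for all $j,k\ne i$.  So the graphs of tight inequalities which contain the loop $ii$
lie in the $i$-th corner, and the whole corner is tight at $x=d(i,\cdot)$.  The remaining graphs of tight inequalities
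are the cells of~$\Delta^d$.  A face of $P_d$ is bounded if and only if its graph spans~$[n]$.

The vector $e_S=\sum_{i\in S}e_i$ has a unique representation
\[ e_S \ = \ \sum_{ij\in M(S)}\mu_{ij}\,a_{ij} \]
in which $M(S)$ is a cell of $\hD$ and all $\mu_{ij}$ are positive.  For $\Delta=\Delta^d$ and $|S|\ge2$, the vector
$\mu$ is the unique fractional perfect matching on $S$ of maximal weight; see~\cite[Section~2]{Develin}.  A component of
$M(S)$ with a leaf is a single edge with $\mu=1$.  Any other component is an odd cycle with $\mu=1/2$ on each edge.  A
cell with a loop lies in a corner, so $M(S)$ has a loop only if $|S|=1$.

\begin{defn}
  We write $c(S)$ for the number of cycles of $M(S)$, and we call $S$ \emph{integral} if $c(S)=0$.  The empty set is
  integral.  A pair $(m,c)$ of non-negative integers is \emph{admissible} if $m-3c$ is even and non-negative, or if
  $(m,c)=(1,1)$.
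\end{defn}

By the above, $(|S|,c(S))$ is always admissible.  In particular, all sets with $0$, $2$, or $4$ elements are integral.

Develin~\cite[Section~3]{Develin} observed that $\dim T_d=n/2$ if and only if $[n]$ is integral.  The Dehn--Sommerville
relations extend this to the whole $h$-vector.  In the language of Stanley~\cite{Stanley}, the argument is that the
local $h$-polynomial of $\hD_S$ is symmetric and has degree at most $|S|/2$.

\begin{prop}\label{prop:h}
  The number of integral subsets of $[n]$ with $2j$ elements equals $h_j$.
\end{prop}

\begin{proof}
  The $h$-vector of the interior of a simplicial ball is the reverse of the $h$-vector of the ball; see McMullen and
  Walkup~\cite{MW} and \cite[Section~3]{HJ}.  If we group the cells of $\hD_S$ by the set $R$ which they span, this reads
  \begin{equation}\label{eq:DS}
    \sum_{R\subseteq S}(t-1)^{|S\setminus R|}H_R(t) \ = \ t^{|S|}H_S(1/t) \quad .
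  \end{equation}
  Let $G_S(t)=\sum_I t^{|I|/2}$, where $I$ ranges over the integral subsets of~$S$.  These polynomials also
  satisfy~\eqref{eq:DS}, since each $I$ contributes $t^{|S|-|I|/2}$ to either side.

  We show $H_S=G_S$ by induction on $|S|$, the case $S=\emptyset$ being trivial.  By the induction hypothesis
  and~\eqref{eq:DS}, the difference $D=H_S-G_S$ satisfies $D(t)=t^{|S|}D(1/t)$.  A cell spanning $S$ has at least $|S|/2$
  edges, with equality only for a perfect matching, and a perfect matching which is a cell must be $M(S)$.  Thus $D$ has
  no term of degree at least $|S|/2$.  By the symmetry, $D=0$.
\end{proof}

The next lemma drives the lower bound.  A similar phenomenon is known for the odd parties of stable partitions; see Tan
and Hsueh~\cite{TH}.

\begin{lem}\label{lem:delete}
  Let $v\in S$.  The set of cycles of $M(S\setminus\{v\})$ arises from that of $M(S)$ by adding or removing exactly one
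  cycle.  If $v$ lies on a cycle of $M(S)$, then this cycle is removed.
\end{lem}

\begin{proof}
  There is a maximal cell $\Gamma$ of $\hD_S$ whose cone contains $e_S-te_v$ for all small $t\ge0$.  Then
  $M(S)\subseteq\Gamma$, and we extend $\mu$ to $\Gamma$ by zero.  As $\Gamma$ is a basis of $\RR^S$, each of its
  components contains exactly one cycle.  Let $C$ be the cycle in the component of~$v$, and let $Q$ be the path in
  $\Gamma$ from $v$ to~$C$, of length $r\ge0$.

  Write $e_v=\sum_{ij\in\Gamma}z_{ij}a_{ij}$.  Along $Q$ the coefficients are $1,-1,1,\dots$.  Around $C$, read from the
  end of~$Q$, they alternate between $1/2$ and $-1/2$, beginning and ending with $(-1)^r/2$.  All other coefficients
  vanish.

  Since $\mu-tz\ge0$ for small $t>0$, each edge with $z_{ij}>0$ belongs to $M(S)$.  If such an edge lies on~$C$, then
  $\mu_{ij}\ge1/2$.  If it lies on~$Q$, then it is on no cycle of~$\Gamma$, so $\mu_{ij}=1$.  Therefore $\mu-z\ge0$.
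  This vector represents $e_{S\setminus\{v\}}$ and is supported on a cell, so its support is $M(S\setminus\{v\})$.

  The cycles of $M(S)$ and of $M(S\setminus\{v\})$ are cycles of $\Gamma$, and they consist of the edges where $\mu$ and
  $\mu-z$, respectively, are not integers.  The cycles of $\Gamma$ are disjoint, and $z$ is a half-integer on $C$ and an
  integer elsewhere.  So the two sets of cycles differ precisely in~$C$.  If $v$ lies on a cycle of $M(S)$, this cycle
  is~$C$.
\end{proof}

\section{An Urn Model and the Lower Bound}\label{sec:urn}
\noindent
At least $3c(S)$ nodes of $S$ lie on cycles, unless $|S|=1$.  By Lemma~\ref{lem:delete}, the worst that can happen when
a random node is deleted is that all cycles are triangles and every other node creates a new triangle.  This suggests
the following process.

\begin{defn}\label{def:urn}
  The \emph{urn} is the Markov chain on admissible pairs with the following transitions from $(m,c)$, where $m\ge1$.  If
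  $(m-1,c+1)$ is admissible, it moves to $(m-1,c-1)$ with probability $3c/m$, and to $(m-1,c+1)$ otherwise.  If
  $(m-1,c+1)$ is not admissible, it makes a \emph{forced} move to $(m-1,c-1)$.

  Let $(n,C_n),\dots,(0,C_0)$ be a run of the urn in which $C_n$ is as large as possible.  We let
  \[ \ell_j(n) \ = \ \binom{n}{2j}\Prob(C_{2j}=0) \]
  for $2j\le n$, and $\ell_j(n)=0$ otherwise.
\end{defn}

\begin{exmp}\label{exmp:ell}
  For $j\le2$ we have $\ell_j(n)=\binom n{2j}$.  Further, $C_6=2$ if $n=6$, and $C_7=1$ if $n\ge7$.  Hence
  $\ell_3(6)=0$, and $\ell_3(n)=\frac37\binom n6$ for $n\ge7$.  In particular, $\ell_3(7)=3$ and $\ell_3(8)=12$.
\end{exmp}

\begin{thm}\label{thm:lower}
  Every triangulation $\Delta$ satisfies $h_j\ge\ell_j(n)$ for all $j$, and hence
  \[ f_k \ \ge \ \sum_{j\ge k}\binom jk\ell_j(n) \quad\text{for all $k$} \quad . \]
\end{thm}

\begin{proof}
  Let $S_n=[n]$, and obtain $S_{m-1}$ by deleting a uniformly random node of~$S_m$.  We couple this process with the urn
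  so that $c(S_m)\le C_m$ for all~$m$.  This holds for $m=n$.  Both $c(S_m)$ and $C_m$ have the parity of~$m$, and both
  change by $\pm1$ in each step.

  If $c(S_m)<C_m$, the difference is at least two, and we let the processes move independently.  Suppose that
  $c(S_m)=C_m=c$.  If the move of the urn is forced, then $c(S_{m-1})=c-1$ by admissibility.  Otherwise
  $c(S_{m-1})=c-1$ with probability at least $3c/m$, by Lemma~\ref{lem:delete}.  In either case we can arrange that the
  urn moves down only if $c(S_m)$ does.

  The set $S_{2j}$ is uniformly distributed among the sets of size $2j$, and it is integral whenever $C_{2j}=0$.  The
  claim follows from Proposition~\ref{prop:h} and~\eqref{eq:fh}.
\end{proof}

To evaluate this bound we use the correspondence between urns and differential systems due to Flajolet, Dumas, and
Puyhaubert~\cite{FDP}.  Our urn is a relative of the urn of $2$--$3$ trees, which Flajolet, Gabarr\'o, and
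Pekari~\cite{FGP} solved by elliptic functions.  The forced moves do not fit their framework, so we argue directly.

Let $Y=(1+X^2)^{1/3}$.  The definition of $X$ gives
\[ X' \ = \ 3Y \ , \qquad Y' \ = \ 2X/Y \ , \qquad X(0)=0 \ , \qquad Y(0)=1 \quad . \]
We compare the functions
\[
\Phi_{m,c} \ = \ X^c\,Y^{(m-3c)/2} \qquad\text{and}\qquad
U_{m,c}(s) \ = \ \sum_{i=0}^m\binom mi\,p_{m,c}(i)\,s^{m-i} \quad ,
\]
where $p_{m,c}(i)$ is the probability that the urn started at $(m,c)$ visits $(i,0)$.

\begin{lem}\label{lem:compare}
  Let $K_m=\max\{1,\binom m2\}$.  For each admissible pair $(m,c)$ and all $s\ge0$ we have
  \[ \tfrac13\,\Phi_{m,c}(s) \ \le \ U_{m,c}(s) \ \le \ K_m\,\Phi_{m,c}(s) \quad . \]
\end{lem}

\begin{proof}
  We have $U_{0,0}=\Phi_{0,0}=1$.  Further, $U_{1,1}=s$, and the derivative $3-2X^2/Y^3$ of $\Phi_{1,1}=X/Y$ lies between
  $1$ and~$3$.  This settles $m\le1$, and we continue by induction.

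  At $s=0$ both $U_{m,c}$ and $\Phi_{m,c}$ equal $1$ if $c=0$, and $0$ otherwise.  So it suffices to compare the
  derivatives.  The differential equations yield
  \begin{equation}\label{eq:Phi}
    \Phi_{m,c}' \ = \ 3c\,\Phi_{m-1,c-1}+(m-3c)\,\Phi_{m-1,c+1} \quad ,
  \end{equation}
  where the first term is absent for $c=0$.  Since $(m-i)\binom mi=m\binom{m-1}i$, the derivative $U_{m,c}'$ is $m$ times
  the expected value of $U$ at the next state.  If the move is not forced, this is again the
  recursion~\eqref{eq:Phi}, and both inequalities follow.

  If the move is forced and $m\ge2$, then $m\ge3$ and $m-3c\in\{0,2\}$.  Now $U_{m,c}'=m\,U_{m-1,c-1}$.  As $X^2\le Y^3$,
  we have $0\le\Phi_{m-1,c+1}\le\Phi_{m-1,c-1}$, and \eqref{eq:Phi} gives
  \[ (m-2)\,\Phi_{m-1,c-1} \ \le \ \Phi_{m,c}' \ \le \ m\,\Phi_{m-1,c-1} \quad . \]
  Both inequalities follow, because $K_m=\frac m{m-2}K_{m-1}$.
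\end{proof}

The initial state has $n-3C_n\in\{0,2,4\}$.  Thus, for $s>0$,
\begin{equation}\label{eq:gf}
  \frac13\,X(s)^{n/3} \ \le \ \sum_j\ell_j(n)\,s^{n-2j} \ \le \ n^2\bigl(1+X(s)^{-2}\bigr)\,X(s)^{n/3} \quad .
\end{equation}
We need two numerical facts about $X$.  The first is used in Section~\ref{sec:small}.

\begin{lem}\label{lem:numbers}
  For $0\le s\le1$ we have $15s^2+15s^4+6s^5+s^6\le\frac53X(s)^2$.  Moreover, $X(1)^{1/3}>1.74$.
\end{lem}

\begin{proof}
  The function $y=3s+2s^3$ satisfies $1+y^2-(y'/3)^3=3s^2-4s^6$.  So for $s^4\le3/4$ we have $y'\le3(1+y^2)^{1/3}$, and
  hence $y\le X$.  In this range the first claim follows from
  \[ \tfrac53y^2-(15s^2+15s^4+6s^5+s^6) \ = \ s^4\bigl(5-6s+\tfrac{17}3s^2\bigr) \ \ge \ 0 \quad . \]
  Since $X$ is convex, $X(s)/s$ is increasing.  Thus $X(s)\ge(3+\sqrt3)s$ for $s^4\ge3/4$, and this suffices because
  $\frac53(3+\sqrt3)^2>37$.

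  For the second claim let $g(x)=x^{-2/3}-(1+x^2)^{-1/3}$.  Then $0\le g(x)\le x^{-8/3}/3$, and a beta integral gives
  \[ \kappa \ := \ \int_0^\infty g(x)\,dx \ = \ \frac{3\sqrt\pi\;\Gamma(5/6)}{\Gamma(1/3)} \ = \ 2.2405\ldots \quad . \]
  From the definition of $X$, and from $X(1)>4$, we obtain
  \[
  3X(1)^{1/3} \ = \ 3+\kappa-\int_{X(1)}^\infty g(x)\,dx \ \ge \ 3+\kappa-\tfrac15\,4^{-5/3} \ > \ 5.22 \quad . \qedhere
  \]
\end{proof}

\begin{cor}\label{cor:asymptotic}
  Every triangulation $\Delta$ satisfies $f_0\ge\frac13X(1)^{n/3}>\frac13\,1.74^n$.  For fixed $0\le\alpha<1/3$ we have
  $f_{\lfloor\alpha n\rfloor}\ge(\Lambda(\alpha)-o(1))^n$, uniformly in~$\Delta$.
\end{cor}

\begin{proof}
  The first claim is Theorem~\ref{thm:lower} together with~\eqref{eq:gf} for $s=1$.  It covers $\alpha=0$, since
  $\Lambda(0)\le X(1)^{1/3}$.

  Let $0<\alpha<1/3$, and put $\beta(s)=\frac12\bigl(1-sY(s)/X(s)\bigr)$.  The function $(1-s^2)\beta(s)$ tends to $1/3$
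  for $s\to0$, and it vanishes at $s=1$.  Fix $s\in(0,1)$ with $(1-s^2)\beta(s)=\alpha$.

  Choose a random index $J$ with $\Prob(J=j)$ proportional to $\ell_j(n)s^{n-2j}$.  By~\eqref{eq:gf}, for each real
  $\theta$,
  \[ \frac1n\log\mathbb E\,e^{\theta(n-2J)} \ \longrightarrow \ \frac13\log\frac{X(se^\theta)}{X(s)} \quad . \]
  The limit has derivative $sY(s)/X(s)$ at $\theta=0$.  By Chernoff's bound, $J/n$ converges to $\beta(s)$ in
  probability.  Hence there are indices $j=(\beta(s)+o(1))n$ with
  \[ \ell_j(n)\,s^{n-2j} \ \ge \ e^{-o(n)}X(s)^{n/3} \quad . \]
  For $k=\lfloor\alpha n\rfloor$ we have $k/j\to1-s^2$, so $\binom jk(1-s^2)^ks^{2(j-k)}=e^{-o(n)}$ by Stirling's formula.
  Multiplying the two estimates and applying Theorem~\ref{thm:lower} gives
  \[
  f_k \ \ge \ \binom jk\ell_j(n) \ \ge \ e^{-o(n)}\,\frac{X(s)^{n/3}}{s^n}\left(\frac{s^2}{1-s^2}\right)^k
  \ \ge \ e^{-o(n)}\Lambda(\alpha)^n \quad . \qedhere
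  \]
\end{proof}

\section{Metrics with Small $f$-Vectors}\label{sec:small}
\noindent
Any real weights $w$ on the edges of the complete graph give rise to a generic metric.  First perturb $w$ slightly, so
that it induces a triangulation, and then add a large constant to all weights.  The constant changes neither the
triangulation nor the comparison of two fractional perfect matchings on the same set.  We always take the perturbation
so small that it preserves all strict inequalities between the weights of half-integral matchings.  We then speak of a
metric \emph{obtained from}~$w$.

\begin{exmp}\label{exmp:blocks}
  Split $n=6$, $7$, or $8$ points into two blocks, each of size three or four.  Give weight $1$ to the edges inside the
  blocks and weight $0$ to the others.  On a set with three points from each block, two triangles form a fractional
  matching of weight~$3$, while a perfect matching has weight at most~$2$.  There are $1$, $4$, and $16$ such sets,
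  respectively, and none of them is integral.  By Theorem~\ref{thm:lower} and Example~\ref{exmp:ell}, the metrics
  obtained have $h_3=0$, $3$, and $12$.  For $n=8$ an optimal matching of the whole set uses no edge between the blocks,
  so it is integral.  The $h$-vectors are
  \[ (1,15,15,0) \ , \qquad (1,21,35,3) \ , \qquad (1,28,70,12,1) \quad . \]
  Since the $h$-vector is unique for $n\le5$, Theorem~\ref{thm:lower} is tight for all $n\le7$.
\end{exmp}

Small examples can be combined with little loss.  For a generic metric $d$ on $n$ points let
$Z_d(s)=\sum_jh_j(T_d)s^{n-2j}$.  By Proposition~\ref{prop:h} this is the sum of $s^{n-|I|}$ over all integral sets~$I$.

\begin{prop}\label{prop:glue}
  Let $\delta$ be a generic metric on $b$ points, let $n\ge b$, and put $q=\lfloor n/b\rfloor$.  There is a generic
  metric $d$ on $n$ points such that, for all $s>0$,
  \[ Z_d(s) \ \le \ q\,(1+s)^{2b}\bigl(Z_\delta(s)+bs^{b-1}\bigr)^{q-1} \quad . \]
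\end{prop}

\begin{proof}
  Choose $q$ disjoint blocks of size $b$.  Let $w$ be a copy of $\delta$ on each block and zero on all other edges.  Let
  $d$ be obtained from~$w$, and let $N=M(I)$ be the optimal matching of an integral set~$I$.

  At most one edge of $N$ leaves any given block.  Indeed, two such edges $uu'$ and $vv'$, with $u$ and $v$ in the block,
  could be replaced by $uv$ and $u'v'$.  This would increase the weight.

  Call a block \emph{mixed} if $N$ contains both an edge $uu'$ leaving it at $u$ and an edge $xy$ inside it.  Suppose
  that two blocks are mixed.  In each of them replace $uu'$ and $xy$ by the triangle $uxy$ with coefficients~$1/2$.  If
  the two leaving edges were distinct, match their outer ends to each other.  The result is a fractional perfect
  matching on~$I$.  Each of the two blocks gains $\frac12(\delta(u,x)+\delta(u,y)-\delta(x,y))>0$, which contradicts the
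  optimality of~$N$.  So at most one block is mixed.

  A block which is not mixed meets $I$ either in a single point or in a set which $N$ matches to itself.  In the latter
  case the restriction of $N$ is optimal, so this set is integral for~$\delta$.  Such a block therefore contributes at
  most the factor $Z_\delta(s)+bs^{b-1}$.  It remains to choose one block which is allowed to be mixed, and to admit
  arbitrary subsets of this block and of the fewer than $b$ points outside all blocks.
\end{proof}

The following completes the proof of the theorem in the introduction.

\begin{thm}
  For fixed $0\le\alpha<1/3$ and large $n$ we have $m_{\lfloor\alpha n\rfloor}(n)\le(1.09\,\Lambda(\alpha))^n$.  The
  limit $\gamma=\lim m_0(n)^{1/n}$ exists, and
  \[ 1.74 \ < \ X(1)^{1/3} \ \le \ \gamma \ \le \ 120^{1/8} \ < \ 1.82 \quad . \]
\end{thm}

\begin{proof}
  By~\eqref{eq:fh} we have $\sum_kf_k(T_d)(s^{-2}-1)^k=s^{-n}Z_d(s)$.  Apply Proposition~\ref{prop:glue} to the metric on
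  six points from Example~\ref{exmp:blocks}.  It has $Z_\delta(s)+6s^5\le\frac53X(s)^2$ by Lemma~\ref{lem:numbers}.  So for
  each fixed $s\in(0,1)$ and all $k$,
  \[
  f_k(T_d) \ \le \ O(n)\left(\frac53\right)^{n/6}\frac{X(s)^{n/3}}{s^n}\left(\frac{s^2}{1-s^2}\right)^k \quad .
  \]
  Since $(5/3)^{1/6}<1.09$, the first claim follows by choosing $s$ so that the infimum defining $\Lambda(\alpha)$ is
  nearly attained.

  For $s=1$, Proposition~\ref{prop:glue} shows that
  \[ \limsup_{n\to\infty}\ m_0(n)^{1/n} \ \le \ \bigl(m_0(b)+b\bigr)^{1/b} \quad\text{for all $b\ge3$} \quad . \]
  The corners give $m_0(b)\ge b$, so the lower limit of the right hand side is $\liminf m_0(b)^{1/b}$.  Hence $\gamma$
  exists.  The lower bound is Corollary~\ref{cor:asymptotic}.  The upper bound is the case $b=8$, where $m_0(8)\le112$ by
  Example~\ref{exmp:blocks}.
\end{proof}

\begin{exmp}
  Let $n=3q$.  The metric $d_{\min}^n$ of~\cite{HJ}, a variant of an example of Develin, equals $2$ inside each of $q$
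  disjoint triples.  Elsewhere it agrees with $d_{\max}^n$, whose values lie between $1$ and $1+n^{-2}$.  Let $I$ be a set
  of even size which contains no triple.  The optimal matching on $I$ is half-integral, so it must use each available
  edge of weight $2$ with coefficient~$1$.  On the remaining points it is optimal for $d_{\max}^n$.  There all even sets
  are integral, since $h_j=\binom n{2j}$ by \cite[Section~5]{HJ}.  Thus $I$ is integral, and the tight span has at least
  $(7^q+1)/2$ vertices.  As $7^{1/3}>1.91$, this exceeds the minimum by an exponential factor.
\end{exmp}

\section{Towards a Classification}\label{sec:class}
\noindent
We have $h_j=\binom n{2j}$ for $j\le2$.  So for $n\le8$ the $f$-vector is determined by $h_3$ and~$h_4$.  The metrics on
six and on seven points have been enumerated by computer~\cite{SY,CJK}.  The following argument covers these two cases
along with $n=8$.

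\begin{thm}\label{thm:class}
  The $h$-vectors of the tight spans of generic metrics on six, seven, and eight points are precisely
  \[
  \begin{array}{lll}
    n=6: & (1,15,15,h_3)   & \text{with } 0\le h_3\le1 \ ,\\
    n=7: & (1,21,35,h_3)   & \text{with } 3\le h_3\le7 \ ,\\
    n=8: & (1,28,70,h_3,1) & \text{with } 12\le h_3\le28 \ , \text{ and}\\
         & (1,28,70,h_3,0) & \text{with } 15\le h_3\le28 \ .
  \end{array}
  \]
\end{thm}

\begin{proof}
  All the inequalities follow from Proposition~\ref{prop:h} and Theorem~\ref{thm:lower}, except for $h_3\ge15$ in the
  last line.  This one is a case of the bound in \cite[Section~6]{HJ}, and it also follows from Lemma~\ref{lem:delete}.
  Indeed, if $h_4=0$ then $M([8])$ has two cycles, and deleting one node from each leaves an integral set.  For a
  triangle and a pentagon this gives $15$ sets.  For two triangles and an edge it gives nine.  In this case, deleting
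  either end of the edge removes one of the triangles, as $(7,3)$ is not admissible.  Then deleting a node of the other
  triangle gives six more integral sets.

  For the converse we use a continuity argument.  A set of six points fails to be integral exactly if some pair of
  disjoint triangles on it has larger weight than all its perfect matchings.  Each such comparison defines a hyperplane
  in the space of weights.  The support of its normal vector spans the six points, so different sets have different
  hyperplanes.  Hence $h_3$ changes by at most one at a time along a generic segment.  Moreover, the weights for which a
  given fractional matching on $[n]$ is the unique optimum form an open convex cone.

  Join the metrics of Example~\ref{exmp:blocks} to $d_{\max}^n$.  For $n=8$, first relabel the points so that the two
  optimal perfect matchings agree.  This produces all vectors in the first three lines.

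  For the last line we specify costs, that is, the negatives of the weights.  Let $A=\{1,2,3\}$, $B=\{4,5,6\}$, and
  $E=\{7,8\}$.  In (a) and (b) the edges inside these sets have cost~$0$, so $M([8])$ consists of the triangles $A$ and
  $B$ and the edge~$E$.

  (a) Let the edges between $E$ and $A$ cost $1$, those between $E$ and $B$ cost~$2$, and those between $A$ and $B$
  cost~$10$.  On the ten sets formed by $B$ and three further points, two triangles cost at most~$1$ and each perfect
  matching costs at least~$2$.  On the three sets formed by $A\cup E$ and one point of~$B$, two triangles cost $2$ and
  each perfect matching costs at least~$3$.  Hence $h_3=15$.

  (b) Let the edges between $A$ and $B$ cost $1$, and those between $i\in A\cup B$ and $E$ cost $10i$.  Any four points
  of $A\cup B$ can be matched at cost at most~$1$.  So a set of six points containing $E$ has a perfect matching of cost at
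  most~$1$, while two triangles cost at least~$10$.  A set with exactly one point of $E$ and with smallest element $i$
  has a perfect matching of cost at most $10i+1$, while two triangles cost at least $10i+5$.  Thus only $A\cup B$ fails to
  be integral, and $h_3=27$.

  A generic segment between (a) and (b) gives all values from $15$ to~$27$.

  (c) Let a triangle and a disjoint pentagon have cost~$0$, so that they form $M([8])$.  Let the edges between them
  cost~$1$, and let the chords of the pentagon cost~$10$.  Each set of six points has a perfect matching of cost at
  most~$1$, and any two disjoint triangles cost at least~$2$.  Hence $h_3=28$.
\end{proof}

\begin{cor}
  For $n\le7$ a single generic metric minimizes all face numbers of the tight span.  For $n=8$ there is no such metric.
\end{cor}

\begin{proof}
  The first claim is Example~\ref{exmp:blocks}.  By Theorem~\ref{thm:class} we have $m_0(8)=112$ and $m_4(8)=0$, but a
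  tight span on eight points without a $4$-face has at least $114$ vertices.
\end{proof}

So the smallest dimension and the smallest number of vertices are competing goals.  For general $n$,
Proposition~\ref{prop:h} turns the classification into a question about the families of integral sets.  Our lower bound
uses only one property of these families, namely Lemma~\ref{lem:delete}.  Closing the gap for $\gamma$ will require
either better building blocks for Proposition~\ref{prop:glue} or constraints on how the deletions of different points
interact.

\end{document}
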